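\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Match}{\textsc{Matching}\xspace}
\newcommand{\K}{\mathcal{K}}
\newcommand{\size}[1]{\lVert #1\rVert}

\begin{document}

\title{A Near-Linear-Time Algorithm for Maximum-Cardinality\\ Matching on Even-Hole-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A maximum-cardinality matching of a graph with $n$ vertices and $m$ edges can now be found in $(n+m)^{1+o(1)}$ time.
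For bipartite graphs, a near-linear bound of $(n+m)\log^{O(1)}n$ has been announced.
We extend the near-linear bound to \emph{even-hole-free} graphs, a class that strictly contains the chordal graphs.
More generally, if a graph has tree-independence number at most~$k$ and at most $k$ disjoint induced four-cycles, then $O(\log n)$ bipartite matching computations and $(n+m)(k\log n)^{O(1)}$ additional time suffice.
The algorithm is randomized and needs only the adjacency lists.
Its main ingredient is a near-linear-time construction of balanced separators that consist of few cliques.
\end{abstract}

\section{Introduction}

In the problem \Match we are given an undirected graph and seek a largest set of pairwise disjoint edges, called a maximum matching.
For more than four decades the bound to beat on sparse graphs was the $O(m\sqrt n)$ of Micali and Vazirani~\cite{MV80}, where $n$ and $m$ count vertices and edges.
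Chen et al.~\cite{CKL22} obtained $(n+m)^{1+o(1)}$ time for maximum flow, and hence for bipartite graphs.
In 2026, OpenAI~\cite{OAI26} announced the same \emph{almost-linear} bound for all graphs, and Li, Li, and Zhang~\cite{LLZ26} independently obtained $n^{2+o(1)}$.
A recent preprint~\cite{Flow26} improves maximum flow to \emph{near-linear} time, that is, linear time up to a polylogarithmic factor.
This raises the question of how far beyond bipartite graphs near-linear time extends.

Restricted graph classes have long been the testing ground for such questions; see Table~\ref{tbl:overview}.
Mertzios, Nichterlein, and Niedermeier~\cite{MNN18} generalized the greedy algorithm for interval graphs to cocomparability graphs, where it runs in linear time.
The other classical generalization of interval graphs, the class of chordal graphs, has remained out of reach.
Dahlhaus and Karpinski~\cite{DK98} solved the strongly chordal case and showed that chordal graphs encode dense bipartite matching; see also Biedl and Gokhale~\cite{BG24}.
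We know of no earlier bound for chordal graphs that improves on the general one.
Algorithms for graphs of small treewidth~\cite{FLPSW18,IOO18} do not help here, because a single large clique makes the treewidth large.

\begin{table}[t]
\caption{Running times for \Match. The bounds marked with $*$ use~\cite{Flow26}.}
\label{tbl:overview}
\centering
\begin{tabular}{ll}
\toprule
graph class & running time\\
\midrule
general & $(n+m)^{1+o(1)}$ (rand.)~\cite{OAI26}\\
bipartite$^*$ & $(n+m)\log^{O(1)}n$\\
cocomparability & $O(n+m)$~\cite{MNN18}\\
strongly chordal (ordering given) & $O(n+m)$~\cite{DK98}\\
treewidth $k$ (decomposition given) & $O(k(n+m)\log n)$~\cite{IOO18}\\
\midrule
chordal$^*$ & $(n+m)\log^{O(1)}n$ (Theorem~\ref{thm:given})\\
even-hole-free$^*$ & $(n+m)\log^{O(1)}n$ (rand., Corollary~\ref{cor:ehf})\\
even-hole-free plus $h\ge1$ unknown vertices$^*$ & $(n+m)(h\log n)^{O(1)}$ (rand., Corollary~\ref{cor:distance})\\
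\bottomrule
\end{tabular}
\end{table}

A graph is \emph{even-hole-free} if it has no induced cycle of even length.
This class contains all chordal graphs and many imperfect graphs; see~\cite{Vus10} for a survey.
The \emph{tree-independence number} of a graph is the least $k$ such that some tree decomposition has no $k+1$ pairwise non-adjacent vertices in a common bag~\cite{Yol18,DMS24}.
It is one exactly for chordal graphs.
Chudnovsky, Gartland, Hajebi, Lokshtanov, and Spirkl~\cite{CGHLS25} proved that it is $O(\log^{10}n)$ for even-hole-free graphs.
Two obstacles separate this theorem from a fast matching algorithm.
The bags can be huge, and the decomposition has to be found.
For comparison, the factor-$8$ approximation of Dallard et al.~\cite{DFGKM24} takes $2^{O(k^2)}n^{O(k)}$ time.

\subparagraph*{Our contribution}
We overcome both obstacles.
First, we show that a separator $Z$ can be put back into a graph at the cost of one bipartite matching computation and a number of augmentations bounded by the \emph{independence number} of~$Z$.
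This deterministically reduces \Match to $O(\log n)$ bipartite instances whenever a decomposition of small independence number is at hand, and in particular on chordal graphs.

Second, suppose that a graph has tree-independence number at most $k$ and at most $k$ vertex-disjoint induced four-cycles.
We show how to cut it recursively, in $(n+m)(k\log n)^{O(1)}$ time, along balanced separators made of $O(k^8\log^5n)$ cliques.
We believe this construction is useful beyond \Match.

Together, the two parts give our main result, Theorem~\ref{thm:main}.
It is an unconditional reduction to bipartite matching, and~\cite{Flow26} is used only to solve the bipartite instances.
Near-linear time follows for even-hole-free graphs.
It also follows for graphs that become even-hole-free after polylogarithmically many vertex deletions, without the deleted vertices being known.
We do not reach near-linear time on all graphs, nor strictly linear time on chordal graphs, and our powers of $\log n$ are large.

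\subparagraph*{Preliminaries}
The input graph $G$ has $n\ge2$ vertices and $m$ edges, and $\lambda:=\lceil\log_2n\rceil$.
The letter $H$ always denotes an induced subgraph of $G$, and $\size H:=|V(H)|+|E(H)|$.
We write $N(v)$ and $N[v]$ for open and closed neighborhoods, and $\alpha(Z)$ for the size of a largest independent subset of~$Z$.
A \emph{square} is an induced cycle on four vertices.
With sorted adjacency lists, an adjacency test takes $O(\lambda)$ time.
\emph{With high probability} means with probability at least $1-n^{-C}$ for any prescribed constant~$C$.
Here $n$ refers to $G$ even when we work in a subgraph, so we may take union bounds over polynomially many events.

We use two standard facts.
Given a matching, one can enlarge it along an augmenting path, or confirm that it is maximum, in linear time~\cite{GT85}.
Every tree decomposition of a $t$-vertex graph has a \emph{central bag}, whose removal leaves components with at most $t/2$ vertices.

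\section{A near-linear-time algorithm for even-hole-free graphs}\label{sec:main}

Section~\ref{sec:chordal} treats chordal graphs and, more generally, graphs that come with a decomposition.
It contains all the matching theory we need.
Section~\ref{sec:cliques} develops tools for finding and verifying cliques.
Section~\ref{sec:ehf} uses them to construct the decomposition and proves the main result.

\subsection{The algorithm for chordal graphs}\label{sec:chordal}

We rely on the Gallai--Edmonds theorem.
A graph is \emph{factor-critical} if it has a perfect matching after the deletion of any one vertex.

\begin{theorem}[\cite{LP86}]\label{thm:ge}
In a graph, let $D$ be the set of vertices missed by some maximum matching, let $A$ be the set of vertices outside $D$ with a neighbor in $D$, and let $C$ be the set of remaining vertices.
The components induced by $D$ are factor-critical.
Every maximum matching matches $C$ perfectly, matches all but one vertex of each of these components internally, and matches $A$ into distinct components.
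\end{theorem}

Given a maximum matching, one unsuccessful search for an augmenting path yields $D$, $A$, and $C$ in linear time~\cite{LP86,GT85}.

\begin{lemma}\label{lem:add}
Let $Z\subseteq V(H)$ and let a maximum matching $M_0$ of $H-Z$ be given.
A maximum matching of $H$ can be found in $O((\alpha(Z)+1)\size H)$ time plus one matching computation in a bipartite graph with at most $|V(H)|$ vertices and $|E(H)|$ edges.
\end{lemma}

\begin{proof}
Compute $D,A,C$ for $H-Z$.
Let $J$ be the bipartite graph with the components of $H[D]$ on one side and $A\cup Z$ on the other, in which a component is joined to each of its neighbors in~$H$.
All these neighbors lie in $A\cup Z$.
Compute a maximum matching of~$J$.
The matching $M_0$ also defines a matching of $J$, which covers~$A$.
We augment the latter along all augmenting paths in the symmetric difference of the two.
The result is a maximum matching $M_J$ of $J$ that covers~$A$.
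Let $d$ be the number of components that it misses.

We lift $M_J$ to~$H$.
Replace each of its edges by a corresponding edge of $H$, and keep $M_0$ on~$C$.
In each component of $H[D]$, match all vertices internally except one, namely the endpoint of the lifted edge if there is one.
Starting from $M_0$, this needs at most one augmentation inside the component.
Finally, match free vertices of $Z$ to each other greedily.
The resulting matching $M$ leaves exactly $d$ vertices free outside~$Z$.
Its free vertices in $Z$ are independent, so it leaves at most $d+\alpha(Z)$ vertices free in total.

By K\H{o}nig's theorem there is a set $\mathcal S$ of components with $|\mathcal S|-|N_J(\mathcal S)|=d$.
Every member of $\mathcal S$ is an odd component of $H-N_J(\mathcal S)$.
Thus every matching of $H$ leaves at least $d$ vertices free, and $M$ becomes maximum after at most $\alpha(Z)/2$ augmentations.
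\end{proof}

We apply this lemma along the following structure.

\begin{definition}\label{def:dissection}
A \emph{dissection} of $H$ is a partition of $V(H)$ into \emph{layers} $Z_1,\dots,Z_r$ with $r\le4\lambda$.
Put $H_i:=H[Z_i\cup\dots\cup Z_r]$.
The \emph{cells} of the dissection are the intersections of each $Z_i$ with the components of~$H_i$.
In a \emph{$b$-dissection}, every cell comes with a partition into at most $b$ cliques.
\end{definition}

\begin{lemma}\label{lem:match}
Suppose that we are given a dissection of $G$ with $\alpha(Z)\le a$ for every cell~$Z$.
Then a maximum matching of $G$ can be found in $O(a\lambda(n+m))$ time plus at most $4\lambda$ matching computations in bipartite graphs with at most $n$ vertices and $m$ edges.
\end{lemma}

\begin{proof}
Start with the empty matching of the empty graph $G_{r+1}$.
For $i=r,\dots,1$, turn a maximum matching of $G_{i+1}$ into one of $G_i$ by applying Lemma~\ref{lem:add} to every component of $G_i$ and its cell.
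The components are disjoint, so their bipartite instances can be solved in a single call.
The other work for one layer takes $O(a(n+m))$ time.
\end{proof}

\begin{theorem}\label{thm:given}
Suppose that $G$ is given with a tree decomposition of total size $s$ in which every bag $B$ has $\alpha(B)\le k$.
Then a maximum matching can be found deterministically in $O((s+k(n+m))\log n)$ time plus $O(\log n)$ matching computations in bipartite graphs with at most $n$ vertices and $m$ edges.
For a chordal graph no decomposition has to be given, and the first bound becomes $O((n+m)\log n)$.
\end{theorem}

\begin{proof}
To form the next layer, restrict the decomposition to each component of the remaining graph and take a central bag of each restriction.
This costs $O(s+n+m)$ time per layer and ends after at most $\lambda+1$ layers.
Now apply Lemma~\ref{lem:match}.
A chordal graph has a tree decomposition of size $O(n+m)$ whose bags are cliques, and it can be computed in linear time~\cite{BP93}.
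\end{proof}

\begin{remark}
Divide and conquer along separators goes back to Lipton and Tarjan~\cite{LT80}, and Iwata, Ogasawara, and Ohsaka~\cite{IOO18} use it for treewidth.
These algorithms spend one augmenting-path search on every separator vertex.
In Lemma~\ref{lem:add}, a single bipartite computation replaces all but $O(\alpha(Z))$ of these searches.
\end{remark}

\subsection{Cliques in graphs with few squares}\label{sec:cliques}

Call a graph \emph{$c$-decomposable} if it has a tree decomposition in which every bag is a union of at most $c$ cliques.
This property passes to induced subgraphs.
From now on tree decompositions appear only in the analysis.
The next lemma uses an argument of Wagon~\cite{Wag80}.

\begin{lemma}\label{lem:wagon}
If $G$ has tree-independence number at most $k$ and at most $k$ vertex-disjoint squares, then $G$ is $5k^2$-decomposable.
\end{lemma}

\begin{proof}
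Take a bag with independence number at most~$k$.
Delete from it the at most $4k$ vertices of a maximal family of disjoint squares of $G$, and count each of them as a clique.
Let $I$ be a maximum independent subset of the rest~$B$.
For $x\in I$, the vertices $v\in B$ with $N[v]\cap I=\{x\}$ form a clique, since two non-adjacent ones could replace~$x$.
Every other vertex of $B$ lies in $N(x)\cap N(y)\cap B$ for some distinct $x,y\in I$.
This set is a clique because $B$ contains no square.
In total we have at most $4k+k+\binom k2\le5k^2$ cliques.
\end{proof}

The procedures below may stop early by reporting a square.
Our aim is a family of cliques of linear total size, a few members of which cover any given clique.
The difficulty is verification: the members overlap, so we cannot afford to inspect all pairs in each of them.
The following auxiliary structure allows a faster test.

\begin{definition}
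A \emph{$\beta$-partition} of $H$ is a partition of $V(H)$ into cliques such that every clique of $H$ meets at most $\beta$ of the parts.
\end{definition}

\begin{observation}\label{obs:halves}
Let $V(H)$ be the disjoint union of $V_1$ and~$V_2$.
The cliques of a $b$-dissection of $H[V_1]$ and of a $b$-dissection of $H[V_2]$ together form an $8b\lambda$-partition of~$H$.
\end{observation}

\begin{proof}
There are at most $8\lambda$ layers in total, and a clique meets at most one cell in each layer.
\end{proof}

\begin{lemma}[clique test]\label{lem:test}
Given a $\beta$-partition of $H$, in $O(\lambda\size H)$ time we can either report a square or build a data structure for the following query.
Given $Y\subseteq V(H)$, it confirms that $Y$ is a clique or returns two non-adjacent vertices of $Y$, in $O(\beta\lambda|Y|)$ time.
\end{lemma}

\begin{proof}
For a part $P$ and a vertex $x\notin P$, put $N_P(x):=N(x)\cap P$.
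Store the non-empty sets $N_P(x)$ and their sizes in a search tree.
For every ordered pair $(P',P)$ of distinct parts joined by an edge, sort the vertices $x\in P'$ with $N_P(x)\neq\emptyset$ by $|N_P(x)|$.
Check that each set in this order is contained in the next.
All this takes $O(\lambda\size H)$ time.

Suppose that the check fails for consecutive vertices $x,x'$.
Then there is $y\in N_P(x)\setminus N_P(x')$.
Since $|N_P(x)|\le|N_P(x')|$, there is also $y'\in N_P(x')\setminus N_P(x)$, and we report the square $x\,y\,y'x'$.
Otherwise, for any two parts $P',P$, the sets $N_P(x)$ with $x\in P'$ are nested.

Now consider a query~$Y$.
If $Y$ meets more than $\beta$ parts, choose $\beta+1$ of its vertices from distinct parts.
They are not a clique, and testing all pairs finds a non-edge in $O(\beta^2\lambda)\subseteq O(\beta\lambda|Y|)$ time.
Otherwise, for every ordered pair $(P',P)$ of distinct parts meeting $Y$, choose $x\in Y\cap P'$ with $|N_P(x)|$ minimum and test it against all of $Y\cap P$.
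A failed test gives a non-edge.
If no test fails, then nestedness shows that $Y$ is a clique.
Each vertex of $Y$ is handled $O(\beta)$ times.
\end{proof}

The next step is an algorithmic form of the fact, due to Gy\'arf\'as, Hubenko, and Solymosi~\cite{GHS02}, that dense graphs without squares have cliques of linear size.

\begin{lemma}\label{lem:large}
Given the clique test, an integer $c\ge1$, and a non-empty set $W\subseteq V(H)$, in $|W|(c\beta\lambda)^{O(1)}$ time we can report a square or return a non-empty clique $K\subseteq W$.
If $W$ contains a clique of size at least $|W|/(4c)$, then with high probability a returned clique has size at least $\gamma|W|$, where $\gamma:=2^{-12}c^{-3}$.
\end{lemma}

\begin{proof}
Sample $\Theta(c\lambda)$ vertices of $W$ independently and uniformly.
Let $W'$ consist of those $x\in W$ for which $N[x]$ contains at least a $1/(8c)$ fraction of the samples.
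By Chernoff bounds, with high probability every $x\in W$ satisfies
\begin{equation}\label{eq:degrees}
|N[x]\cap W|\ge\frac{|W|}{4c}\quad\Longrightarrow\quad x\in W'\quad\Longrightarrow\quad|N[x]\cap W|\ge\frac{|W|}{16c}.
\end{equation}

We grow an independent set $I\subseteq W'$, starting from the empty set.
For $x\in I$, let $P_x$ be the set of all $v\in W'$ with $N[v]\cap I=\{x\}$.
If some $v\in W'$ has $N[v]\cap I=\emptyset$, add it to~$I$.
Otherwise, if the clique test finds two non-adjacent vertices in some $P_x$, replace $x$ by these two.
Each step increases $|I|$ by one.
Stop when $|I|=s:=32c$ or when neither step applies.

Our candidates are the sets $N(x)\cap N(y)\cap W$ for distinct $x,y\in I$.
Apply the clique test to each; a non-edge in it forms a square with $x$ and~$y$.
If $|I|<s$, then the sets $P_x$ are cliques, and we add them to the candidates.
There are at most $s^2$ candidates.
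Return a largest one, or a single vertex if there is no non-empty candidate.
The time bound is clear.

Assume~\eqref{eq:degrees}.
If $|I|=s$, then the sizes of the sets $N[x]\cap W$ with $x\in I$ sum to at least $2|W|$.
By inclusion--exclusion, the sizes of their pairwise intersections sum to at least $|W|$.
These intersections are candidates, so one candidate has size at least $|W|/s^2$.
If $|I|<s$, then the candidates cover $W'$, which contains the assumed clique.
One of them therefore has size at least $|W|/(4cs^2)=\gamma|W|$.
\end{proof}

\begin{lemma}[clique family]\label{lem:family}
Let $H$ be $c$-decomposable and let a $\beta$-partition of $H$ be given.
With high probability, in $\size H(c\beta\lambda)^{O(1)}$ time we can report a square or find a family $\K$ of at most $n^2$ cliques such that
\begin{enumerate}
\item $\sum_{K\in\K}|K|\le4\size H$, and
\item every clique of $H$ is contained in the union of $O(c^3\lambda^2)$ members of~$\K$.
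\end{enumerate}
\end{lemma}

\begin{proof}
Build the clique test.
Every vertex $v$ keeps a list $L(v)$ of cliques, initially containing only $\{v\}$.
Let $F:=E(H)$ and proceed in rounds until $F$ is empty.
In a round, every vertex $v$ incident with $F$ applies Lemma~\ref{lem:large} to its set $W_v$ of $F$-neighbors.
It receives a clique $K_v$ and appends $K_v\cup\{v\}$ to $L(v)$.
At the end of the round, all edges from $v$ to $K_v$ are removed from $F$, for every such~$v$.
Cliques always refer to $H$, not to~$F$.

We first bound the number of rounds.
Root a tree decomposition witnessing that $H$ is $c$-decomposable, and let $B_v$ be the highest bag containing~$v$.
Every edge $\{u,v\}$ satisfies $u\in B_v$ or $v\in B_u$.
Hence we can orient the edges so that all out-neighbors of each vertex $v$ lie in~$B_v$.
Call $v$ \emph{good} in a round if at least a quarter of $W_v$ consists of out-neighbors.
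The other vertices are the tails of at most $\frac14\sum_v|W_v|=|F|/2$ edges of~$F$.
Therefore $\sum_{v\text{ good}}|W_v|\ge|F|/2$.
For a good vertex $v$, one of the $c$ cliques covering $B_v$ contains at least $|W_v|/(4c)$ vertices of $W_v$, so $|K_v|\ge\gamma|W_v|$.
An edge is counted by at most its two endpoints, and thus the round removes at least $\gamma|F|/4$ edges.
Consequently there are $R=O(c^3\lambda)$ rounds, which gives the time bound.

Let $\K$ consist of all entries of all lists.
Over all rounds, the sizes $|K_v|$ sum to at most $2|E(H)|$.
This proves the first property and $|\K|\le n^2$.

For every edge $\{u,v\}$, either $L(v)$ covers $u$ or $L(u)$ covers~$v$.
By averaging, every non-empty clique $Q$ has a vertex $v$ whose list covers $v$ and at least half of $Q\setminus\{v\}$.
Repeating this on the uncovered part, we cover $Q$ by at most $\lambda+1$ lists.
Each list has at most $R+1$ entries, which proves the second property.
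\end{proof}

\begin{remark}\label{rem:beta}
In Lemma~\ref{lem:family}, the parameter $\beta$ affects the running time but \emph{not} the quality of~$\K$.
We can therefore start from a poor partition, obtained recursively from Observation~\ref{obs:halves}, without the losses accumulating.
Improving a recursively obtained decomposition is a familiar pattern, for example from Bodlaender's treewidth algorithm~\cite{Bod96}.
Large cliques and the nested neighborhoods between them were used by Abboud, Akmal, and Fischer~\cite{AAF25} to detect squares.
\end{remark}

\subsection{The algorithm for even-hole-free graphs}\label{sec:ehf}

We now turn the family $\K$ into separators.
We first find a fractional solution by multiplicative weights, in the style of Garg and K\"onemann~\cite{GK07}, and then round it.
Chudnovsky, E~S, and Lokshtanov~\cite{CEL25} round fractional covers of separators in a similar spirit to prove structural bounds.
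To do the rounding quickly we use exponential-shift clustering.
A set is \emph{split} by a partition if it meets more than one class.

\begin{lemma}[\cite{MPX13,MPVX15}]\label{lem:shift}
Let $H$ be connected with positive, polynomially bounded integer edge lengths, let $d$ be its shortest-path metric, and let $\Delta>0$.
In $\size H\lambda^{O(1)}$ time one can sample a partition of $V(H)$ with two properties.
With high probability, all classes have $d$-diameter at most~$\Delta$.
Every fixed set of $d$-diameter at most $x$ is split with probability $O(\lambda x/\Delta)$.
\end{lemma}

For completeness we recall the construction.
Every vertex $u$ draws an exponential variable $\delta_u$ of rate $\mu=\Theta(\lambda/\Delta)$, and $v$ joins the vertex $u$ maximizing $\delta_u-d(u,v)$.
This takes one run of Dijkstra's algorithm, and all radii are at most $\max_u\delta_u$.
By memorylessness, the two best values at a fixed vertex are within $2x$ of each other with probability at most $2\mu x$.

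\begin{lemma}[separator]\label{lem:separator}
Let $H$ be connected with $t\ge2$ vertices.
Let $\K$ be a family of at most $n^2$ cliques that covers $V(H)$ and has total size~$S$.
Suppose that there are at most $q$ members of $\K$ whose union $Z^*$ leaves only components with at most $t/2$ vertices in $H-Z^*$.
Given $H$, $\K$, and $q$, with high probability we can find in $q(S+\size H)\lambda^{O(1)}$ time a set $Z$, partitioned into $O(q\lambda^3)$ cliques, such that all components of $H-Z$ have at most $3t/4$ vertices.
\end{lemma}

\begin{proof}
Give every $K\in\K$ a weight $z_K$, initially one.
At any time put
\[
z:=\sum_{K\in\K}z_K,\qquad \ell(v):=\sum_{K\ni v}z_K,\qquad \Delta:=\frac z{8q}.
\]
An edge $\{u,v\}$ has length $\ell(u)+\ell(v)$, and $d$ denotes the resulting metric.

\textbf{Step 1: choosing the weights.}
A \emph{trial} picks a uniformly random vertex $u$ and computes the ball $B:=\{v:d(u,v)\le\Delta\}$.
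It \emph{succeeds} if $|B|\ge3t/4$.
In that case pick $v\in B$ uniformly at random.
If $v\neq u$, double the weight of every member of $\K$ that meets a fixed shortest path from $u$ to~$v$.
Repeat trials until $\Theta(\lambda)$ consecutive ones have failed.

The doubled weights sum to at most the length of the path.
Hence a successful trial multiplies $z$ by at most $1+1/(8q)$.
We claim that it doubles one of the cliques forming $Z^*$ with probability at least $1/3$, whatever happened before.
If $u\notin Z^*$, then at least a third of $B$ lies outside the component of $u$ in $H-Z^*$, and a path to such a vertex meets~$Z^*$.
If $u\in Z^*$, it suffices that $v\neq u$, and this has probability at least $1/2$ because $|B|\ge2$.

Let $T$ be a sufficiently large constant multiple of $q\lambda$, and suppose that $T$ trials succeed.
By Azuma's inequality, except with polynomially small probability, at least $T/4$ of them double one of those at most $q$ cliques.
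At that moment
\[
2^{T/(4q)}\le z\le n^2\Bigl(1+\frac1{8q}\Bigr)^T\le n^2\,2^{T/(5q)},
\]
which is false for $T>40q\lambda$.
Thus, with high probability, Step~1 ends after $O(q\lambda^2)$ trials, and $z\le n^{O(1)}$ throughout.
Each trial takes $O(S+\lambda\size H)$ time.

While some set of at least $3t/4$ vertices has diameter at most $\Delta$, a trial succeeds with probability at least $3/4$.
So with high probability there is no such set when Step~1 ends.

\textbf{Step 2: rounding.}
Keep the final weights and sample a partition by Lemma~\ref{lem:shift}.
For every edge between different classes, put an endpoint with the larger value of $\ell$ into $Z$, breaking ties arbitrarily.
Each component of $H-Z$ lies in one class, so with high probability it has fewer than $3t/4$ vertices.

We show that $Z$ has a light fractional cover by~$\K$.
For $j\ge0$ put $V_j:=\{v:2^{j-1}<\ell(v)\le2^j\}$.
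These sets partition $V(H)$, and only $O(\lambda)$ of them are non-empty.
For $K\in\K$, let $K^j$ consist of $K\cap V_j$ and all neighbors $u$ of this set with $\ell(u)\le2^j$.
Since $K$ is a clique, any two vertices of $K^j$ are joined by a path of at most three edges, each of length at most $2^{j+1}$.
Hence $K^j$ is split with probability $O(\lambda2^j/\Delta)$.
Define, for the analysis only,
\[
y_K:=\sum_{j\,:\,K^j\text{ is split}}\frac{z_K}{2^{j-1}}.
\]
Let $v\in Z\cap V_j$.
It has a neighbor $u$ in another class with $\ell(u)\le\ell(v)$.
Thus $K^j$ is split for every $K$ containing $v$, and $\sum_{K\ni v}y_K\ge\ell(v)/2^{j-1}>1$.
So $y$ is a fractional cover of $Z$, and its expected value is
\[
\mathbb E\Bigl[\sum_{K\in\K}y_K\Bigr]\le O(\lambda)\cdot\sum_{K\in\K}z_K\cdot O(\lambda/\Delta)=O(q\lambda^2).
\]
By Markov's inequality, the value is $O(q\lambda^2)$ with probability at least $1/2$.

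Run the greedy set-cover algorithm on $Z$ and $\K$, in $O(\lambda S)$ time.
It exceeds the value of a fractional cover by a factor of at most $1+\ln n$~\cite{Lov75}.
Assigning each vertex of $Z$ to one chosen clique gives the required partition.
We repeat Step~2 $\Theta(\lambda)$ times and keep the outcome with the fewest cliques.
\end{proof}

Algorithm~\ref{alg:dissect} puts the pieces together.
Note that the first split is arbitrary.
Its only purpose is to provide the clique test.

\begin{algorithm}[ht]
\caption{\textsc{Dissect}$(H,c)$}\label{alg:dissect}
\begin{algorithmic}[1]
\REQUIRE A $c$-decomposable graph $H$.
\ENSURE A square or a $b$-dissection of $H$. The first square found ends the whole recursion.
\IF{$H$ has at most one vertex}
\RETURN the trivial dissection
\ENDIF
\STATE Split $V(H)$ into $V_1,V_2$ whose sizes differ by at most one
\STATE Call \textsc{Dissect}$(H[V_1],c)$ and \textsc{Dissect}$(H[V_2],c)$
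\STATE From the cliques of the two results, compute the family $\K$ of Lemma~\ref{lem:family}
\STATE $i\gets1$; \ $H_1\gets H$
\WHILE{$H_i$ is not empty}
\FOR{each component $C$ of $H_i$}
\STATE Let $Z_C:=V(C)$ if $C$ has one vertex; otherwise obtain $Z_C$ from Lemma~\ref{lem:separator}, applied to $C$ and the non-empty sets $K\cap V(C)$ with $K\in\K$
\ENDFOR
\STATE $Z_i\gets\bigcup_CZ_C$; \ $H_{i+1}\gets H_i-Z_i$; \ $i\gets i+1$
\ENDWHILE
\RETURN the layers $Z_1,Z_2,\dots$ with the clique partitions of their cells
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:dissect}
There is $b=O(c^4\lambda^5)$ such that the following holds for every $c$-decomposable $H$, with high probability.
Algorithm~\ref{alg:dissect} runs in $\size H(c\lambda)^{O(1)}$ time and returns a square or a $b$-dissection with at most $3\lambda$ layers.
\end{lemma}

\begin{proof}
We may assume $c\le n$.
Let $\rho=O(c^3\lambda^2)$ be the bound in the second property of Lemma~\ref{lem:family}.
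Put $q:=c\rho$, and let $b=O(q\lambda^3)$ be the corresponding bound in Lemma~\ref{lem:separator}.
These numbers depend only on $c$ and~$n$.

We use induction on $|V(H)|$ and assume that no square is found.
By Observation~\ref{obs:halves}, the recursive calls provide a $\beta$-partition with $\beta=8b\lambda=(c\lambda)^{O(1)}$.
So Lemma~\ref{lem:family} yields $\K$ in $\size H(c\lambda)^{O(1)}$ time.

Let $C$ be a component of some $H_i$.
It is $c$-decomposable, so it has a central bag that is a union of at most $c$ cliques.
This bag is covered by at most $q$ of the sets $K\cap V(C)$.
Hence Lemma~\ref{lem:separator} applies, and $Z_C$ is partitioned into at most $b$ cliques.
Each layer shrinks the components by a factor of at least $4/3$.
As $(3/4)^{3\lambda}n<1$, there are at most $3\lambda$ layers.

The components of one graph $H_i$ are disjoint, so their families have total size at most $4\size H$.
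The work outside the two recursive calls is therefore $\size H(c\lambda)^{O(1)}$.
The recursion has depth at most $\lambda$, and the subgraphs at one depth are disjoint.
This proves the time bound.
There are polynomially many randomized steps, so a union bound completes the proof.
\end{proof}

\begin{remark}
Join every cell to the cells of all larger components that contain it.
These unions are the bags of a tree decomposition.
Thus Lemma~\ref{lem:dissect} also yields, in implicit form, a tree decomposition whose bags are unions of $O(c^4\lambda^6)$ cliques.
\end{remark}

It remains to deal with squares and with the unknown value of~$k$.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that receives the adjacency lists of a graph $G$ and always returns a maximum matching.
It makes $O(\log n)$ matching computations in bipartite graphs with at most $n$ vertices and $m$ edges.
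If $G$ has tree-independence number at most $k$ and at most $k$ vertex-disjoint induced four-cycles, then with high probability its remaining work takes $(n+m)(k\log n)^{O(1)}$ time.
\end{theorem}

\begin{proof}
Suppose first that $k$ is known.
By Lemma~\ref{lem:wagon}, all induced subgraphs of $G$ are $5k^2$-decomposable.
Start with $X:=\emptyset$ and call \textsc{Dissect}$(G-X,5k^2)$.
Whenever it reports a square, add the four vertices to $X$ and start again.
The reported squares are disjoint, so there are at most $k$ restarts and $|X|\le4k$.
By Lemma~\ref{lem:dissect}, with high probability we obtain an $O(k^8\lambda^5)$-dissection of $G-X$ in $(n+m)(k\lambda)^{O(1)}$ time.
If $X$ is non-empty, put it in front as a new first layer, partitioned into single vertices.
The result is an $O(k^8\lambda^5)$-dissection of~$G$.

If $k$ is unknown, try the guesses $\kappa=1,2,4,\dots$.
Abandon a guess if it exceeds the time bound for $\kappa$, or if its output is not a dissection with the number of cliques promised for~$\kappa$.
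The latter can be checked in $O(\lambda(n+m))$ time by computing components and counting edges.
With high probability we stop no later than at the first guess $\kappa\ge k$.
If $\kappa$ reaches $n$, we use the dissection with a single layer, so the process always ends.

Finally, apply Lemma~\ref{lem:match}.
A union of $b$ cliques has independence number at most $b$, which gives the time bound.
The returned matching is maximum for every dissection, so the random choices affect only the running time.
\end{proof}

An even-hole-free graph has no square, and its tree-independence number is $O(\log^{10}n)$~\cite{CGHLS25}.
Solving the bipartite instances with the near-linear-time flow algorithm of~\cite{Flow26} gives the result in the title.

\begin{corollary}\label{cor:ehf}
With high probability, a maximum matching of an even-hole-free graph can be computed in $(n+m)\log^{O(1)}n$ time.
\end{corollary}

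\section{Conclusion}

On even-hole-free graphs, \Match is no harder than on bipartite graphs, up to polylogarithmic factors.
The algorithm knows nothing about the structure theory of this class.
It only needs a decomposition of small independence number to exist.

This makes it insensitive to a few arbitrary vertices.
Mertzios, Nichterlein, and Niedermeier~\cite{MNN18} solve \Match in $O(h(n+m))$ time when given $h$ vertices whose deletion leaves a cocomparability graph, and they single out finding such a set as the obstacle.
Their result extends at once to large deletion sets $X$: by Lemma~\ref{lem:add}, one bipartite computation and $O((\alpha(X)+1)(n+m))$ time suffice.
If the base class consists of interval, chordal, or even-hole-free graphs, then the set is not needed at all.
Indeed, adding $h$ vertices to an even-hole-free graph raises the tree-independence number by at most $h$ and creates at most $h$ disjoint squares.
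Theorem~\ref{thm:main} and~\cite{Flow26} therefore give the following.

\begin{corollary}\label{cor:distance}
Suppose that $G$ can be made even-hole-free by deleting $h\ge1$ vertices.
Then, with high probability, \Match on $G$ can be solved in $(n+m)(h\log n)^{O(1)}$ time, without knowledge of these vertices or of~$h$.
\end{corollary}

We leave open whether the same holds for the distance to cocomparability graphs, which can contain large induced complete bipartite graphs.
It is also open whether the assumption on squares can be dropped from Theorem~\ref{thm:main}.
By Theorem~\ref{thm:given}, it is needed only for finding the decomposition.
Dropping the bound on the tree-independence number instead would settle the general problem: subdividing every edge twice destroys all squares and raises the matching number by exactly~$m$.

\end{document}
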